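\documentclass[12pt,reqno]{amsart}
\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Pn}{\mathcal{P}_n}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\RT}{RT}

\title{The number of polytropes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the number of tropical types of polytropes in $\TP^{n-1}$ has logarithm $n^3\log 3-\Theta(n^2\log n)$. The same holds for maximal types and for ordinary face lattices. Tran indexed the types by compatible sets of monomials. We index them by a single integer vector, and show that this index is nearly optimal by constructing one cost matrix that lies on exponentially many walls. For Lipschitz polytopes of $n$-point metrics the logarithm is $\frac12n^3\log 3-\Theta(n^2\log n)$, where the known bounds had orders $n^2$ and $n^3\log n$. We also find the logarithmic asymptotics of the number of regular triangulations of $\Delta_{m-1}\times\Delta_{n-1}$, uniformly in $m\le n$.
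\end{abstract}
\maketitle

\section{Introduction}

Work over the min-plus algebra, and let $\TP^{n-1}=\R^n/\R(1,\dots,1)$. The tropical convex hull of a finite subset of $\TP^{n-1}$ need not be convex in the usual sense. When it is, it is called a \emph{polytrope} \cite{JK}. Polytropes are the polytopes cut out by bounds on differences of coordinates, so they are the alcoved polytopes of type A \cite{LP} with real parameters. A polytrope is \emph{maximal} if it has $\binom{2n-2}{n-1}$ vertices. Let $T_n$ be the number of tropical types of polytropes in $\TP^{n-1}$, and $T_n^{\max}$ the number of maximal types.

The enumeration of these types began with Joswig and Kulas \cite{JK} and Jim\'enez and de la Puente \cite{JP}. The main theorem of Tran \cite[Theorem 25]{Tran} identifies the types with the cones of a Gr\"obner fan over the polytrope region, and indexes them by compatible sets of triangle and bipartite monomials. Up to relabelling, she found $6$ maximal types for $n=4$ and $27248$ for $n=5$, and raised the problem of counting them in general. Joswig and Schr\"oter \cite{JS} described the full-dimensional types as regular central subdivisions of the root polytope.

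Much less is known for large $n$. The polytrope of a metric is its Lipschitz polytope, whose classification was proposed by Vershik \cite{Ver}; see \cite{DKM} for the enumeration on up to six points. Let $V_n$ be the number of labelled combinatorial types of Lipschitz polytopes of metrics on $n$ points, and $V_n^{\rm gen}$ the number of generic ones. Gordon and Petrov \cite[Theorem 2]{GP} placed $\log V_n^{\rm gen}$ and $\log V_n$ between constant multiples of $n^2$ and $n^3\log n$. Their arguments give the same range for $\log T_n$, and we know of no better lower bound. For general tropical polytopes, Allamigeon, Chen, Gaubert and Goaoc \cite{ACGG} recently answered a question of Santos \cite{San} by finding the logarithmic asymptotics when the dimension is fixed. Polytropes come from square matrices, which lie outside that range.

Our main result, Theorem \ref{thm:main}, counts Tran's cones. For an absolute constant $C$ and all large $n$,
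\begin{equation}\label{eq:main}
n^3\log 3-Cn^2\log n\ \le\ \log T_n^{\max}\ \le\ \log T_n\ \le\ n^3\log 3-\tfrac32n^2\log n+Cn^2 .
\end{equation}
The same bounds, halved, hold for $V_n^{\rm gen}$ and $V_n$. This determines the leading term, as well as the sign and order of the second term. Theorem \ref{thm:product} extends the asymptotic formula of \cite{ACGG} from fixed dimension to all dimensions.

Two ideas are borrowed from threshold logic. The upper bound encodes a type by a sum of optimal solutions. This is the method of Chow \cite{Chow}, which was applied in \cite{ACGG} to the Minkowski sums of Sturmfels and Zelevinsky \cite{SZ}. We extend it to degenerate types. The lower bound chooses one coordinate at a time, as did Muroga \cite{Mur} and Yajima and Ibaraki \cite{YI}. The main work is to make this possible. We construct one matrix at which almost every coordinate is the last coordinate of nearly $3^n$ different walls.

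\textbf{Organization.} Section \ref{sec:background} collects facts on optimal matchings. Section \ref{sec:product} treats general tropical polytopes, where a simple form of the construction suffices. Section \ref{sec:types} gives the new index and the upper bound. Section \ref{sec:main} contains the lower bound and the main theorem. Section \ref{sec:summary} gives consequences and open problems.

\textbf{Notation.} We write $[n]=\{1,\dots,n\}$. Logarithms are natural. The entries of a matrix $c$ are costs of edges $(x,y)$, from a source $x$ to a sink $y$. A set of edges $M$ has incidence matrix $\chi_M$ and cost $c(M)=c\cdot\chi_M$.

\section{Background}\label{sec:background}

\subsection{The transport program}
Fix $c\in\R^{m\times n}$. A \emph{pair} $(K,L)$ consists of a set of sources and a set of sinks of the same size. A \emph{matching on $(K,L)$} is the edge set of a bijection $K\to L$. Let $\Opt_c(K,L)$ be the set of those of least cost. Every subset of an optimal matching is optimal on its own nodes.

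Given a function $p$ on $K\sqcup L$, the \emph{slack} of $(x,y)\in K\times L$ is $c_{xy}-(p_y-p_x)$. We call $p$ a \emph{potential} if no slack is negative, and call the edges of slack zero \emph{tight}. By linear programming duality, some potential has a matching on $(K,L)$ among its tight edges. For any such potential, $\Opt_c(K,L)$ consists exactly of the matchings made of tight edges.

A set of edges is \emph{admissible} if it is tight for some potential on $[m]\sqcup[n]$. The maximal admissible sets are the maximal cells of the regular subdivision of $\Delta_{m-1}\times\Delta_{n-1}$ with heights $c$. By \cite[Theorem 1]{DS}, this subdivision carries the same information as the tropical type of the columns of $c$. We call it the \emph{type of $c$}. The following is standard.

\begin{lem}\label{lem:opt}
A set of edges is admissible if and only if every matching in it is optimal. The type of $c$ and the function $\Opt_c$ determine each other. The type is a triangulation if and only if every pair has a unique optimal matching.
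\end{lem}
\begin{proof}
Matchings in an admissible set are optimal by duality. Conversely, given a set $\Gamma$, form the digraph with all arcs $x\to y$ of length $c_{xy}$, and arcs $y\to x$ of length $-c_{xy}$ for $(x,y)\in\Gamma$. If $\Gamma$ is not admissible, this digraph has a negative simple cycle. Such a cycle exhibits a matching in $\Gamma$ that is not optimal. In particular, a matching is optimal exactly when it is admissible, which gives the second claim. The type is a triangulation when no admissible set contains a cycle. An admissible cycle gives two optimal matchings on one pair. Conversely, two such matchings are tight for a common potential, which extends to the remaining nodes, and their union contains a cycle.
\end{proof}

\subsection{Ties}
\begin{defn}
A pair $(K,L)$ is a \emph{tie} for $c$ if it has a potential whose tight edges form a single cycle through all of $K\sqcup L$.
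\end{defn}

A tie has exactly two optimal matchings $M,M'$, the two halves of its cycle. Its \emph{normal vector} is $\chi_M-\chi_{M'}$. If $z$ is generic and $\epsilon>0$ is small, then $c+\epsilon z$ selects $M$ or $M'$ according to the sign of $z\cdot(\chi_M-\chi_{M'})$. Hence different chambers of the arrangement orthogonal to the normal vectors give different types. We count chambers as in \cite{Mur,YI}.

\begin{lem}\label{lem:flag}
Take finitely many nonzero, pairwise non-parallel vectors in $\R^d$. Suppose $\eta_e$ of them have their last nonzero entry in position $e$. Then the hyperplanes orthogonal to them cut $\R^d$ into at least $\prod_e(1+\eta_e)$ chambers.
\end{lem}
\begin{proof}
Induct on $d$. The vectors with last entry zero define an arrangement in $\R^{d-1}$. Choose a generic point in each of its chambers. The line above that point meets the other $\eta_d$ hyperplanes in distinct points, so it visits $1+\eta_d$ chambers.
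\end{proof}

\subsection{Staircases}
Let $X=\{x_1<\dots<x_k\}$ and $Y=\{y_1<\dots<y_k\}$ be sets of integers, viewed as sources and sinks. Their \emph{staircase} is the path $x_1,y_1,x_2,y_2,\dots,x_k,y_k$. Its \emph{height function} $q$ is the integer function on $X\sqcup Y$ with $q_{x_1}=0$ and $q_y-q_x=(x-y)^2$ on each edge of the path. The next lemma is the classical Monge property \cite{Hof}.

\begin{lem}\label{lem:stair}
If $(x,y)\in X\times Y$ is not an edge of the staircase, then $q_y-q_x<(x-y)^2$.
\end{lem}
\begin{proof}
Put $\sigma(r,l)=(x_r-y_l)^2-q_{y_l}+q_{x_r}$. Since $\sigma(r,r)=\sigma(r+1,r)=0$,
\[
\sigma(r+1,l)-\sigma(r,l)=2(x_{r+1}-x_r)(y_r-y_l).
\]
So $\sigma(\cdot,l)$ strictly decreases until it vanishes at $l$, and strictly increases from $l+1$ on.
\end{proof}

\section{Tropical polytopes and their types}\label{sec:product}

Let $\RT(m,n)$ be the number of regular triangulations of $\Delta_{m-1}\times\Delta_{n-1}$, that is, of generic types of $n$ points in $\TP^{m-1}$. It is proved in \cite[Corollary 1.2]{ACGG} that $\log\RT(m,n)\sim(m-1)^2n\log n$ for each fixed $m\ge2$. We remove the restriction on $m$. The later sections do not depend on this one.

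\begin{thm}\label{thm:product}
As $n\to\infty$, uniformly for $2\le m\le n$,
\[
\log\RT(m,n)=(1+o(1))\,(m-1)(n-1)\log\binom{m+n-2}{m-1}.
\]
In particular, $\log\RT(n,n)\sim n^3\log4$.
\end{thm}
\begin{proof}
For generic $c$, let $\Phi(c)$ be the sum of $\chi_M$ over the optimal matchings $M$ of all pairs. If $\Phi(c)=\Phi(c')$, then taking the inner product with $c$ shows that every $c'$-optimal matching is $c$-optimal. So $\Phi$ determines the type. Its row and column sums do not depend on $c$. Each entry is at most the number of pairs containing a given source and sink, which is $\binom{m+n-2}{m-1}$. This gives the upper bound.

For the lower bound, pass to a subsequence on which $m$ is constant or tends to infinity. The first case is the result just quoted, so assume $m\to\infty$. Fix $\tau\ge4$, and put $m'=\lfloor(m-1)/\tau\rfloor$, $n'=\lfloor(n-1)/\tau\rfloor$ and $R=2n^3$. Divide the sources $[\tau m']$ into $\tau$ consecutive blocks of equal size, and likewise the sinks $[\tau n']$. We use one more source $s$ and one more sink $t$, and ignore any other nodes.

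Call $(x,y)\in[\tau m']\times[\tau n']$ \emph{cheap} if $x$ and $y$ have the same block number, or if $x$ is first in its block and $y$ is last in its block. Cheap edges cost $(x-y)^2$. The other edges in this range cost $20R+\zeta_{xy}$, for integers $|\zeta_{xy}|<R$ to be chosen. The edges $(1,t)$ and $(s,\tau n')$ cost $0$, and all other edges at $s$ or $t$ cost $10R$.

A \emph{test edge} is an edge $(i,j)$ whose ends have different block numbers in $\{2,\dots,\tau-1\}$, with $i$ not first and $j$ not last in its block. Fix one. For each of the other $\tau-2$ block numbers, choose equally many sources and sinks, including the first source and the last sink. Let $X$ and $Y$ be the sets chosen. There are $\binom{m'+n'-2}{m'-1}^{\tau-2}$ choices. The staircase of $(X,Y)$ runs from $1$ to $\tau n'$ along cheap edges, and $|q|<R$. Put $\kappa=q_{y_k}$, and define
\[
p=q\ \text{ on }X\sqcup Y,\qquad p_t=0,\quad p_s=\kappa,\quad p_i=-10R,\quad p_j=\kappa+10R.
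\]
By Lemma \ref{lem:stair}, the staircase edges are tight and the rest of $X\times Y$ has positive slack. The edges $(1,t)$, $(i,t)$, $(s,\tau n')$ and $(s,j)$ are tight. On the other edges at $s$ or $t$ we have $p_y-p_x<2R$. The edges from $i$ to $Y$ and from $X$ to $j$ cost more than $19R$, while $p_y-p_x<12R$. Finally, $(i,j)$ has slack $\zeta_{ij}-\kappa$. So $(X\cup\{i,s\},Y\cup\{j,t\})$ is a tie whenever $\kappa=\zeta_{ij}$, and $(i,j)$ is the only test edge on its cycle.

The number $\kappa$ does not depend on $\zeta$. Let $\zeta_{ij}$ be its most frequent value, and let $\zeta$ vanish off the test edges. Order the test edges last. Lemma \ref{lem:flag} gives
\[
\log\RT(m,n)\ge(\tau-2)(\tau-3)(m'-1)(n'-1)\Bigl[(\tau-2)\log\tbinom{m'+n'-2}{m'-1}-\log 2R\Bigr].
\]
By Stirling's formula, $\log\binom{a+b}{a}\sim a\log(1+b/a)+b\log(1+a/b)$ as $\min(a,b)\to\infty$. The right side is increasing in $a$ and $b$, and homogeneous of degree one. Hence $\log\binom{m'+n'-2}{m'-1}\sim\tau^{-1}\log\binom{m+n-2}{m-1}$, and $\log R$ is of smaller order. We obtain the claimed lower bound up to the factor $(\tau-2)^2(\tau-3)/\tau^3$. Now let $\tau\to\infty$.
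\end{proof}

\section{Polytropes and their types}\label{sec:types}

From now on, sources and sinks are both drawn from $[n]$. The \emph{polytrope region} $\Pn$ consists of the matrices with zero diagonal that satisfy $c_{ij}\le c_{ik}+c_{kj}$ for all $i,j,k$. By \cite[Proposition 13]{Tran}, each polytrope equals
\[
\Pol(c)=\{\xi\in\TP^{n-1}:\ \xi_i-\xi_j\le c_{ij}\text{ for all }i\ne j\}
\]
for a unique $c\in\Pn$, and it is the tropical convex hull of the columns of $c$. Its tropical type is the type of $c$. It is maximal exactly when that type is a triangulation \cite[Lemma 18]{Tran}. For polytropes of lower dimension, Tran first discards repeated columns. This can only merge non-maximal types, so it does not affect \eqref{eq:main}.

A triple $(i,k,j)$ with $k\notin\{i,j\}$ is \emph{flat} if $c_{ik}+c_{kj}=c_{ij}$. Here $i=j$ is allowed. A pair $(K,L)$ is \emph{disjoint} if $K\cap L=\emptyset$. We need a form of Tran's theorem in which no index is repeated. For metrics, compare \cite{GP,DKM}.

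\begin{prop}\label{prop:reduce}
The type of $c\in\Pn$ is determined by its flat triples and by $\Opt_c$ on disjoint pairs. If there is no flat triple and each disjoint pair has a unique optimal matching, then $\Pol(c)$ is maximal.
\end{prop}
\begin{proof}
View a matching $M$ on any pair $(K,L)$ as a digraph on $[n]$. It is a disjoint union of cycles, possibly loops, and of paths from $K\setminus L$ to $L\setminus K$. Delete the cycles and replace each path by one edge with the same ends. This gives a matching $M^\flat$ on $(K\setminus L,L\setminus K)$ with $c(M^\flat)\le c(M)$. Equality holds exactly when, for each path or cycle $z_0\to\dots\to z_l$, the triples $(z_0,z_r,z_{r+1})$ with $0<r<l$ are flat. Every matching on $(K\setminus L,L\setminus K)$ extends to $(K,L)$ by loops at no cost. So $M$ is optimal if and only if equality holds and $M^\flat$ is optimal. Both claims follow from Lemma \ref{lem:opt}.
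\end{proof}

Say that a set $\Gamma$ of non-loop edges is \emph{realized} if some $\xi\in\Pol(c)$ has $\xi_i-\xi_j=c_{ij}$ for all $(i,j)\in\Gamma$. The realized sets record the face lattice of $\Pol(c)$, labelled by the inequalities. Thus $V_n$ counts the families of realized sets of metrics on $[n]$. A metric is \emph{generic} if it has no flat triple and $\Pol(c)$ is simple \cite{GP}.

\begin{lem}\label{lem:faces}
The type of $c\in\Pn$ determines the realized sets. A matching on a disjoint pair is realized if and only if it is optimal. A maximal polytrope has no flat triple, is simple, and has one facet for each of its $n^2-n$ inequalities.
\end{lem}
\begin{proof}
Taking $p=-\xi$ shows that $\Gamma$ is realized exactly when $\Gamma$ together with all loops is admissible. This proves the first claim. Let $M$ be a matching on a disjoint pair. A matching contained in $M$ and the loops consists of a subset of $M$ and loops at other nodes. By the preceding proof, all of these are optimal when $M$ is. The second claim now follows from Lemma \ref{lem:opt}.

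A flat triple gives two optimal matchings on $(\{i,k\},\{k,j\})$, so it cannot occur in a triangulation. In a triangulation, admissible sets are forests on $2n$ nodes. Hence at most $n-1$ inequalities are tight at any point of $\Pol(c)$. Each inequality is tight somewhere, by the second claim. So the polytope is simple, and each inequality defines its own facet.
\end{proof}

\begin{defn}
Let $\mathcal F$ consist of the disjoint pairs and all pairs of size two. Given $c\in\Pn$, choose two optimal matchings on each pair in $\mathcal F$. They must be distinct if the optimum is not unique. Add up their incidence matrices and discard the diagonal. Any vector $\Phi\in\mathbb N^{n^2-n}$ obtained in this way is an \emph{index} of $c$.
\end{defn}

\begin{thm}\label{thm:index}
If $c,c'\in\Pn$ have a common index, then they have the same type. If both are symmetric, it suffices that they have indices with $\Phi+\Phi^\top=\Phi'+\Phi'^\top$.
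\end{thm}
\begin{proof}
In either case $c\cdot\Phi=c\cdot\Phi'$ and $c'\cdot\Phi=c'\cdot\Phi'$. So every matching chosen for one matrix is optimal for the other. On a pair of size at most two, all optimal matchings are chosen. Hence $\Opt_c=\Opt_{c'}$ on such pairs, and the flat triples agree.

We prove by induction on $|K|$ that $\Opt_c(K,L)=\Opt_{c'}(K,L)$ for disjoint pairs. By symmetry, one inclusion suffices. First observe:
\begin{itemize}
\item[$(*)$] If $M_1,M_2\in\Opt_c(K,L)$ and $M_1\cup M_2$ is not a cycle through all nodes, then $c'(M_1)=c'(M_2)$.
\end{itemize}
Indeed, each cycle of their symmetric difference lies on a smaller pair. Both of its halves are $c$-optimal, and so they are $c'$-optimal by induction.

Let $M_0$ be a matching chosen for $c$ on $(K,L)$, and let $M\in\Opt_c(K,L)$. We know that $M_0$ is $c'$-optimal. By $(*)$, we may assume that $M\cup M_0$ is a cycle through all nodes. If there is no third $c$-optimal matching, then $M$ was chosen and we are done. Otherwise a third one uses a chord $f$ of the cycle. Removing the ends of $f$ leaves two paths, each with a positive even number of nodes. One has a perfect matching inside $M$, and the other has one inside $M_0$. Together with $f$ they form a matching $M_1$, which is $c$-optimal because its edges are tight. It shares an edge with $M$ and an edge with $M_0$. So $(*)$ gives $c'(M)=c'(M_1)=c'(M_0)$. Proposition \ref{prop:reduce} completes the proof.
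\end{proof}

\begin{cor}\label{cor:upper}
Both $\log T_n$ and $2\log V_n$ are at most $n^3\log3-\frac32n^2\log n+O(n^2)$.
\end{cor}
\begin{proof}
The number of disjoint pairs is the constant term of $(z^{-1}+1+z)^n$, which is $O(3^n/\sqrt n)$. So the entries of an index have sum at most some $S=O(3^n\sqrt n)$. The number of vectors in $\mathbb N^d$ with sum at most $S$ is $\binom{S+d}{d}\le(e(S+d)/d)^d$. Take $d=n^2-n$ for $T_n$. For $V_n$, take $d=\binom n2$ and use Lemma \ref{lem:faces}.
\end{proof}

\section{The Polytrope Complex}\label{sec:main}

We now show that the upper bound is nearly attained. All the types that we count are found by perturbing a single symmetric matrix.

\begin{lem}\label{lem:ties}
Let $c$ be a symmetric matrix with zero diagonal, and order the two-element subsets of $[n]$. For $i<j$, let $\eta_{ij}$ count the disjoint ties $(K,L)$ with $i\in K$ and $j\in L$ whose cycle has $\{i,j\}$ as its last edge. Then
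\[
T_n^{\max}\ge\prod_{i<j}(1+\eta_{ij})^2,\qquad V_n^{\rm gen}\ge\prod_{i<j}(1+\eta_{ij}).
\]
\end{lem}
\begin{proof}
Refine the order to the $n^2-n$ directed edges. Each tie counted by $\eta_{ij}$ has a normal vector with last coordinate $(i,j)$. The reversed pair $(L,K)$ is also a tie, with last coordinate $(j,i)$. Distinct ties have normal vectors with distinct supports. By Lemma \ref{lem:flag}, small generic perturbations of $c$ give at least $\prod(1+\eta_{ij})^2$ different functions $\Opt$ on disjoint pairs, each with unique optima. Adding a large constant to all off-diagonal entries preserves these functions. It also moves the matrices into $\Pn$ and leaves no flat triple. By Proposition \ref{prop:reduce}, we get distinct maximal types.

For metrics, use symmetric perturbations. Distinct matchings on a disjoint pair are distinct as undirected graphs, so a generic symmetric perturbation still has unique optima. The undirected cycle of a tie, together with the condition $i\in K$, determines the tie. Apply Lemma \ref{lem:flag} in dimension $\binom n2$, and then Lemma \ref{lem:faces}.
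\end{proof}

A tie consists of one cycle. To get nearly $3^n$ ties, that cycle must pass through an almost arbitrary choice of sources and sinks. As in Section \ref{sec:product}, most of the cycle will be a staircase. There we kept $i$ and $j$ apart from the staircase by leaving whole blocks empty, which is too wasteful for \eqref{eq:main}. Here we leave out only a bounded number of nodes, and single out $i$ and $j$ by two jumps of the potential.

\subsection{The cost matrix}
Let $N$ be large. The nodes $1,\dots,3N$ form the \emph{line}. A node $x$ of the line lies in \emph{block} $\bar x=\lceil x/3\rceil$, and an edge $(x,y)$ of the line has \emph{length} $|\bar x-\bar y|$. Put
\[
w=\lceil20\sqrt N\rceil,\qquad R=30N^3,\qquad F(z)=5R(3N-z),\qquad G(z)=5R(2N+z).
\]
On $[N]$, both $F$ and $G$ take values in $[10RN,15RN]$. The height function of a staircase on disjoint subsets of the line satisfies $|q|<R$.

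We define a symmetric matrix $c$ with zero diagonal. For distinct nodes $x,y$ of the line, with $\mu=\min(\bar x,\bar y)$ and $\nu=\max(\bar x,\bar y)$, set
\begin{equation}\label{eq:cost}
c_{xy}=\begin{cases}
(x-y)^2&\text{if }\nu-\mu\le w,\\
(x-y)^2+F(\mu+1)&\text{if }\nu-\mu=w+2,\\
(x-y)^2+G(\nu-2)&\text{if }\nu-\mu=w+3,\\
F(\mu)+G(\nu)-2R&\text{otherwise.}
\end{cases}
\end{equation}
In all cases $c_{xy}\ge(x-y)^2$. Add two nodes $s,t$, with
\[
c_{xt}=F(\bar x),\qquad c_{sx}=G(\bar x)\qquad(x\in[3N]),\qquad c_{st}=5R.
\]

Next we add two \emph{links}, which will close the cycle at an adjustable cost. Let $\lambda$ be least with $2^{\lambda-1}>32RN$. The first link joins $h_0=t$ to node $1$. It has new nodes $h_l,g_l^0,g_l^1$ for $l\in[\lambda]$, and costs
\[
c(h_{l-1},g_l^\epsilon)=0,\qquad c(g_l^\epsilon,h_l)=\epsilon2^{l-1},\qquad c(h_\lambda,1)=2^{\lambda-1}.
\]
The second link is a copy of the first, joining $s$ to node $3N$. All remaining edges cost $2^{\lambda+2}$.

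Given $n$, take $N$ largest with $3N+2+6\lambda\le n$. Then $3N=n-O(\log n)$. In the order of Lemma \ref{lem:ties}, put the edges of the line last, sorted by increasing length.

\begin{lem}\label{lem:link}
Let $K_0,L_0\subseteq[3N]\cup\{s,t\}$ be disjoint, with $1,s\in K_0$ and $3N,t\in L_0$. Suppose $(K_0,L_0)$ has an integer potential $p$ with values in $[-R,31RN]$ whose tight edges form two disjoint paths covering all nodes, one from $1$ to $3N$ and one from $s$ to $t$. Then adding suitable link nodes gives a disjoint tie, whose cycle consists of these paths and edges of the links.
\end{lem}
\begin{proof}
The integer $z=2^{\lambda-1}+p_1-p_t$ lies in $[0,2^\lambda)$. Write $z=\sum_l\epsilon_l2^{l-1}$ in binary. Add the $h_l$ as sinks and the $g_l^{\epsilon_l}$ as sources, and put
\[
p(g_l^{\epsilon_l})=p(h_{l-1}),\qquad p(h_l)=p(h_{l-1})+\epsilon_l2^{l-1}.
\]
Then $p(h_\lambda)-p_1=2^{\lambda-1}$, so we have a tight path from $t$ to $1$. Treat the second link in the same way, with sources and sinks exchanged, with increments $-\epsilon_l2^{l-1}$, and with $z=2^{\lambda-1}+p_s-p_{3N}$. Everywhere $|p|<2^{\lambda+1}$. All other edges at the added nodes cost $2^{\lambda+2}$, so they have positive slack.
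\end{proof}

\subsection{Sources and sinks}
We need many staircases whose edges have controlled length.

\begin{lem}\label{lem:words}
Let $m\ge1$, and let $\alpha=m-\delta_1$ and $\beta=m-\delta_2$ be integers in $[0,m]$. There are at least $27^m(5m)^{-5}e^{-3(\delta_1^2+\delta_2^2)/m}$ choices of disjoint $X,Y\subseteq[3m]$, of sizes $\alpha$ and $\beta$, such that for all $z\in[3m]$
\[
-11\sqrt m\ \le\ |X\cap[z]|-\frac{\alpha z}{3m}\ \le\ 0\ \le\ |Y\cap[z]|-\frac{\beta z}{3m}\ \le\ 7\sqrt m.
\]
\end{lem}
\begin{proof}
Let $Z$ be a uniform $b$-element subset of $[l]$, with $l\ge2$, and put $D_z=|Z\cap[z]|-bz/l$. The sequence $D_z/(l-z)$, $z<l$, is a martingale. For $h=\lfloor l/2\rfloor$ we have $\operatorname{Var}D_h\le l/8$. Doob's inequality gives
\[
\Pr\Bigl(\max_{z\le h}|D_z|\ge2\sqrt l\Bigr)\le\frac l4\cdot\frac{l/8}{(l/2)^2}=\frac18 .
\]
The same holds for $z\ge l-h$, by reversal. So at least half of the subsets have $|D_z|\le2\sqrt l$ for all $z$. As in the cycle lemma \cite{DM}, rotate each of them to start at a minimum of $D$. This shows that at least $\binom lb/(2l)$ subsets have $0\le D_z\le4\sqrt l$ for all $z$. By reversal, equally many have $-4\sqrt l\le D_z\le0$.

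Choose $Y\subseteq[3m]$ of the first kind. Then choose $X$ of the second kind among the other $l=3m-\beta$ positions. The number of these positions in $[z]$ lies between $lz/(3m)-7\sqrt m$ and $lz/(3m)$. Since $\alpha/l\le\frac12$, the stated inequalities follow.

There are at least $(6m)^{-2}\binom{3m}{\alpha,\,\beta,\,3m-\alpha-\beta}$ choices. The multinomial coefficient is at least $(3m+1)^{-3}e^{3mH}$, where $H$ is the entropy of the three proportions $\pi_r$ \cite[Theorem 11.1.3]{CT}. Finally, $\log3-H\le3\sum_r(\pi_r-\frac13)^2\le(\delta_1^2+\delta_2^2)/m^2$.
\end{proof}

Fix an \emph{offset} $\omega\in\{0,w\}$ and put $k=N-\omega$. A \emph{reference} consists of disjoint subsets $X^0,Y^0$ of the line, with $1\in X^0$ and $3N\in Y^0$. The set $X^0$ consists of one node from each of the blocks $1,\dots,k$, and $Y^0$ of one node from each of the blocks $\omega+1,\dots,N$.

Declare some blocks \emph{fixed}, including $1$ and $N$, and divide the others into intervals of consecutive blocks. On each interval, replace the reference by any two sets of the same sizes supplied by Lemma \ref{lem:words}. We call the result a \emph{base pair}, and write it as $X=\{x_1<\dots<x_k\}$, $Y=\{y_1<\dots<y_k\}$.

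\begin{lem}\label{lem:base}
Suppose that each interval has at most $m$ blocks. Then every base pair satisfies, for all $r,r'\in[k]$,
\[
\bar x_r\ge r,\qquad \bar y_r\le r+\omega,\qquad (1-\omega/N)(\bar x_{r'}-\bar y_r)\le r'-r+18\sqrt m .
\]
If block $r$ is fixed, then $x_r$ is the node of $X^0$ in it. If block $r+\omega$ is fixed, then $y_r$ is the node of $Y^0$ in it.
\end{lem}
\begin{proof}
Let $a(z)$ and $b(z)$ count the nodes of $X$ and $Y$ in the first $z$ blocks, and put $\theta=1-\omega/N$. For the reference, these counts are $A(z)=\min(z,k)$ and $B(z)=\max(z-\omega,0)$. The functions $a,b$ agree with $A,B$ on both sides of each fixed block and of each interval. This gives the last two claims.

The function $A$ is concave and at least $\theta z$, while $B$ is convex and at most $\theta z$. On each interval, Lemma \ref{lem:words} compares $a$ and $b$ with the chords of $A$ and $B$. Hence
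\[
\theta z-11\sqrt m\le a(z)\le A(z),\qquad B(z)\le b(z)\le\theta z+7\sqrt m .
\]
The inequalities $a\le A$ and $b\ge B$ give the first two bounds. The third follows from $a(\bar x_{r'}-1)\le r'-1$ and $b(\bar y_r)\ge r$.
\end{proof}

\subsection{Short and long edges}
In this subsection, $i<j$ are nodes of the line in blocks $u=\bar i\ge5$ and $v=\bar j\le N-4$, and $\ell=v-u$.

\begin{prop}\label{prop:short}
If $20\le\ell\le w$, then $\log\eta_{ij}\ge3N\log3-O\bigl(\ell+N\ell^{-2}\log\ell\bigr)$.
\end{prop}
\begin{proof}
Use offset $0$ and a reference with $i\in X^0$ and $j\in Y^0$. Fix the blocks $1$, $N$ and $u,\dots,v$. Divide the rest into at most $N/m+2$ intervals of at most $m=\lfloor\ell^2/400\rfloor$ blocks. By Lemma \ref{lem:words}, there are at least $27^{N-\ell-3}(5m)^{-5(N/m+2)}$ base pairs.

In a base pair, $x_u=i$ and $y_v=j$. Delete $x_{u+1},\dots,x_v$ and $y_u,\dots,y_{v-1}$. The staircase of the remaining nodes contains the edge $(i,j)$. Its other edges have the form $(x_r,y_r)$ or $(x_{r+1},y_r)$. By Lemma \ref{lem:base}, these have length at most $1+18\sqrt m<\ell$. In particular, every edge of the staircase costs $(x-y)^2$.

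Add the source $s$ and the sink $t$. Put $p=q$ on the staircase, $p_s=0$ and $p_t=5R$. By Lemma \ref{lem:stair}, the tight edges of the line are those of the staircase, and the others have positive slack. The edge $(s,t)$ is tight. The other edges at $s$ or $t$ cost at least $10RN$, so they have positive slack. Lemma \ref{lem:link} gives a tie with last edge $\{i,j\}$. Only nodes in fixed blocks were deleted, so distinct base pairs give distinct ties.
\end{proof}

\begin{prop}\label{prop:long}
If $\ell\ge w+7$, then
\[
\log\eta_{ij}\ge3N\log3-O\Bigl(\log N+\frac Nu+\frac N{N+1-v}\Bigr).
\]
\end{prop}
\begin{proof}
\textbf{The base pairs.} Use offset $w$ and a reference with $i\in X^0$ and $j\in Y^0$. Put $u'=v-w\ge u+7$. Fix the blocks $1$ and $N$, and all blocks within distance $3$ of $u$, $u+w$, $u'$ or $v$. At most $30$ blocks are fixed, and the rest form at most five intervals.

For such an interval $I$, Lemma \ref{lem:words} applies with $\delta_2=|I\cap[w]|$. The sum of $\delta_2^2/|I|$ over the intervals is at most $w$. If $u>2w$, only the first interval contributes, and the sum is at most $w^2/(u-5)$. In either case it is at most $2w^2/u$. Likewise, the sum of $\delta_1^2/|I|$ is at most $2w^2/(N+1-v)$. Since $w^2=O(N)$, the number of base pairs meets the stated bound. It remains to turn each base pair into a tie.

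\textbf{The staircase.} For $|r-u|\le3$ and for $|r-u'|\le3$, Lemma \ref{lem:base} gives $\bar x_r=r$ and $\bar y_r=r+w$. In particular $x_u=i$ and $y_{u'}=j$. For these fourteen indices $r$, delete $x_r$ and $y_r$, except for the four nodes
\[
x_{u-1},\quad y_{u+1},\quad x_{u'-1},\quad y_{u'+2}.
\]
The staircase of the remaining nodes runs from $1$ to $3N$. It contains the two \emph{jump edges} $(x_{u-1},y_{u+1})$ and $(x_{u'-1},y_{u'+2})$, of lengths $w+2$ and $w+3$. By \eqref{eq:cost}, their costs exceed $(x-y)^2$ by $F(u)$ and $G(v)$ respectively.

Every other edge of the staircase is some $(x_{r'},y_r)$ with $0\le r'-r\le5$. For large $N$, Lemma \ref{lem:base} gives
\[
\bar y_r-\bar x_{r'}\le w,\qquad \bar x_{r'}-\bar y_r\le\frac{5+18\sqrt N}{1-w/N}\le w.
\]
So these edges cost $(x-y)^2$.

\textbf{The potential.} Let $K_0$ consist of the sources of the staircase together with $i$ and $s$. Let $L_0$ consist of its sinks together with $j$ and $t$. The jump edges cut the staircase into three parts, which we call \emph{low}, \emph{middle} and \emph{high}, in that order. Declare $i$ low and $j$ high. Give the three parts the \emph{levels} $0$, $F(u)$ and $F(u)+G(v)$.

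Extend the height function by $q_i=R$ and $q_j=-R$. On the line, let $p$ be $q$ plus the level. Put $p_t=F(u)+R$ and $p_s=F(u)-R$. Then $p$ takes integer values in $[-R,31RN]$, and all edges of the staircase are tight. We claim that $(i,j)$, $(i,t)$ and $(s,j)$ are tight, and that every other edge of $K_0\times L_0$ has positive slack.

First let $(x,y)$ be an edge of the line that is not on the staircase. We have $|q_y-q_x|\le2R$. We also have $q_y-q_x<(x-y)^2$, by Lemma \ref{lem:stair}, or because $q_y-q_x<0$ when $x=i$ or $y=j$.
\begin{itemize}
\item \emph{The level of $y$ is at most that of $x$.} Then $p_y-p_x<(x-y)^2\le c_{xy}$.
\item \emph{The level of $y$ exceeds that of $x$.} The blocks of the nodes concerned are as follows.
\begin{center}
\begin{tabular}{ll}
low sources: & $u$ (node $i$), \ $u-1$ (jump), \ all others $\le u-4$;\\
sinks not low: & $u+w+1$ (jump), \ all others $\ge u+w+4$;\\
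sources not high: & $v-w-1$ (jump), \ all others $\le v-w-4$;\\
high sinks: & $v$ (node $j$), \ $v+2$ (jump), \ all others $\ge v+4$.
\end{tabular}
\end{center}
Since $(x,y)$ is not a jump edge, $\bar y-\bar x$ equals $w+1$ or is at least $w+4$. Hence $c_{xy}=F(\bar x)+G(\bar y)-2R$. If $x$ or $y$ is in the middle part, then
\[
p_y-p_x\le15RN+2R<20RN-2R\le c_{xy}.
\]
If $x$ is low and $y$ is high, the slack is
\[
5R(u-\bar x)+5R(\bar y-v)-2R-(q_y-q_x).
\]
This is zero for $(i,j)$, and at least $R$ otherwise.
\end{itemize}

Now consider the edges at $s$ and $t$.
\begin{itemize}
\item If $x$ is low, then $(x,t)$ has slack $5R(u-\bar x)-R+q_x$. This is zero for $x=i$, and positive otherwise. For the other sources on the line, $p_t-p_x\le2R<c_{xt}$.
\item If $y$ is high, then $(s,y)$ has slack $5R(\bar y-v)-R-q_y$. This is zero for $y=j$, and positive otherwise. For the other sinks on the line, $p_y-p_s\le2R<c_{sy}$.
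\item The edge $(s,t)$ has slack $3R$.
\end{itemize}

This proves the claim. The tight edges form the staircase and the path $s,j,i,t$, so Lemma \ref{lem:link} gives a tie. The edges of the staircase have length at most $w+3<\ell$, so the last edge of the cycle is $\{i,j\}$. As before, distinct base pairs give distinct ties.
\end{proof}

\subsection{The number of cones}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all large $n$, each of
\[
\log T_n^{\max},\qquad\log T_n,\qquad2\log V_n^{\rm gen},\qquad2\log V_n
\]
lies between $n^3\log3-Cn^2\log n$ and $n^3\log3-\frac32n^2\log n+Cn^2$.
\end{thm}
\begin{proof}
The upper bound is Corollary \ref{cor:upper}. Propositions \ref{prop:short} and \ref{prop:long} cover all but $O(N)$ of the $\binom{3N}2$ choices of $i<j$ on the line. There are $O(N)$ choices for each given value of $\ell$, of $u$, or of $v$. So the error terms of Proposition \ref{prop:short} sum to
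\[
O\Bigl(N\sum_{\ell=20}^{w}\bigl(\ell+N\ell^{-2}\log\ell\bigr)\Bigr)=O(N^2),
\]
and those of Proposition \ref{prop:long} sum to
\[
O\Bigl(N^2\log N+N\sum_{u=1}^NN/u\Bigr)=O(N^2\log N).
\]
Since $3N=n-O(\log n)$, we obtain
\[
\sum_{i<j}\log(1+\eta_{ij})\ge\tfrac12(3N)^3\log3-O(N^2\log N)\ge\tfrac12n^3\log3-O(n^2\log n).
\]
Lemma \ref{lem:ties} gives the lower bounds for $T_n^{\max}\le T_n$ and for $V_n^{\rm gen}\le V_n$.
\end{proof}

\section{Polytrope enumeration: consequences and summary}\label{sec:summary}

\subsection{Consequences}
The estimate survives passing to coarser notions of type.

\begin{cor}
The number of tropical types of polytropes in $\TP^{n-1}$ up to relabelling has logarithm $n^3\log3-\Theta(n^2\log n)$. So does the number of their ordinary face lattices up to isomorphism. Both statements remain true for maximal polytropes alone.
\end{cor}
\begin{proof}
Each count is at most $T_n$, using Lemma \ref{lem:faces} for face lattices. Relabelling identifies at most $n!$ types. By Lemma \ref{lem:faces} and Proposition \ref{prop:reduce}, a maximal type is determined by its face lattice together with a labelling of the $n^2-n$ facets. So at most $(n^2-n)!=e^{O(n^2\log n)}$ maximal types share a face lattice.
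\end{proof}

\begin{cor}
There is a constant $C'$ such that the proportion of maximal types represented by an integer matrix with entries of absolute value at most $3^n/n^{C'}$ tends to zero.
\end{cor}
\begin{proof}
There are at most $(1+2\cdot3^n/n^{C'})^{n^2}$ such matrices. Take $C'>C$ and apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Summary and open problems}
A compatible set in Tran's sense can list exponentially many monomials. By Theorem \ref{thm:index}, it is determined by $n^2-n$ integers of $O(n)$ bits each. By Theorem \ref{thm:main}, any encoding of the types is at most $O(n^2\log n)$ bits shorter than this one in the worst case.

We have not determined the coefficient of the second term. Is there a constant $\gamma$ with $\log T_n=n^3\log3-(\gamma+o(1))n^2\log n$? Our bounds show that it would be at least $\frac32$. The construction spends $O(\log n)$ nodes on the links, so it is unlikely to give the exact value. Tran's request for an intrinsic description of compatibility \cite[\S6.2]{Tran} also remains open, since we count the compatible sets without characterizing them.

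\end{document}
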